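\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage[left=2cm,right=2cm,bottom=3cm,top=3cm]{geometry}
\usepackage[hidelinks]{hyperref}
\usepackage{parskip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}[theorem]

\DeclareMathOperator{\env}{Env}
\DeclareMathOperator{\isome}{Isom}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\nrm}[1]{\|#1\|}
\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\vep}{\varepsilon}
\newcommand{\con}{\subseteq}

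\begin{document}

\title{Envelopes in non-reflexive Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ferenczi and Lopez-Abad proved that a separable reflexive space in which every closed subspace is its own isometric envelope is a Hilbert space. We remove separability and replace reflexivity by the absence of a copy of $c_0$; it is enough to test hyperplanes. This is optimal: a separable space has an equivalent norm for which every closed subspace is an envelope if and only if it is isomorphic to a Hilbert space or contains $c_0$. Finite dimensional subspaces behave differently. The $2$-dimensional ones still characterize Hilbert spaces under the Radon--Nikod\'ym property, but we construct a separable space without $c_0$, not isomorphic to a Hilbert space, in which all finite dimensional subspaces are envelopes. We also remove reflexivity from the characterization of the $L_p$'s by envelopes among real rearrangement invariant spaces.
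\end{abstract}

\maketitle

\section{Introduction and notation}

\subsection{The motivation}

Mazur's rotations problem and its multidimensional versions \cite{FLMT} ask how many isometries a Banach space can have before it is forced to be a Hilbert space. Ferenczi and Lopez-Abad \cite{FL} introduced a way of measuring this one subspace at a time. The \emph{isometric envelope} $\env(Y)$ of a subspace $Y$ consists of the vectors that are almost fixed by the isometries which almost fix $Y$. One says that $Y$ is an envelope when $\env(Y)=Y$.

Orthogonal reflections show that all closed subspaces of a Hilbert space are envelopes. It is proved in \cite{FL} that no other separable reflexive space has this property, and that $2$-dimensional subspaces suffice to detect it. Some hypothesis is needed, because the published version of \cite{FL} shows that the Gurarij space has the property too. The argument of \cite{FL} produces a contractive projection onto each envelope. It uses reflexivity for compactness in the weak operator topology, and separability to obtain an invariant locally uniformly convex renorming. For nets of contractions instead of isometries, a similar link with contractive projections was found earlier by Calvert \cite{Calvert}, also in reflexive spaces. Our aim is to determine which hypothesis the characterization really needs.

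In Section 2 we give the answer. \emph{A real or complex Banach space of dimension at least $3$ which does not contain $c_0$, and in which every closed hyperplane is an envelope, is isometric to a Hilbert space} (Theorem \ref{main}). No separability is assumed, and the result even holds with contractions in place of isometries. Conversely, we show that $c_0$ is always an obstruction in the separable case. This yields a complete isomorphic classification: \emph{a separable space can be renormed so that every closed subspace is an envelope exactly when it is isomorphic to a Hilbert space or contains $c_0$} (Corollary \ref{class}).

It is then natural to expect that $2$-dimensional subspaces suffice in spaces without $c_0$, as they do in \cite{FL}. We show in Section 3 that this is true under the Radon--Nikod\'ym property (Theorem \ref{planes}) and false in general. Indeed \emph{there is a separable space without $c_0$, not isomorphic to a Hilbert space, in which every finite dimensional subspace is an envelope} (Theorem \ref{example}).

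In the final section we turn to the second characterization in \cite{FL}, that of the spaces $L_p$, $1<p<\infty$, among reflexive rearrangement invariant spaces on $[0,1]$. We prove that the spaces $L_p$, $1\le p<\infty$, are the only real rearrangement invariant spaces on $[0,1]$, reflexive or not, whose $1$-dimensional subspaces are envelopes (Theorem \ref{ri}).

The conjecture of \cite{FLMT} on approximately ultrahomogeneous spaces, which motivated \cite{FL}, is not settled here.

\subsection{Notation}

The scalar field $\K$ is $\R$ or $\mathbb C$, except in Section 4 where it is $\R$. Subspaces and hyperplanes of Banach spaces are closed, and ``contains $c_0$'' is meant isomorphically. We write $B_X$ for the unit ball of $X$, $\isome(X)$ for its group of surjective linear isometries, and $\mathcal L_1(X)$ for its semigroup of contractions.

Let $\mathcal S\con\mathcal L_1(X)$ be a semigroup and $Y$ a subspace. Following \cite{FL}, $\env_{\mathcal S}(Y)$ is the subspace of those $x\in X$ such that $T_\alpha x\to x$ for every net $(T_\alpha)$ in $\mathcal S$ satisfying $T_\alpha y\to y$ for all $y\in Y$. We call $Y$ an \emph{$\mathcal S$-envelope} if $\env_{\mathcal S}(Y)=Y$, and we omit $\mathcal S$ when it is $\isome(X)$. So $Y$ is an $\mathcal S$-envelope exactly when the following holds.
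\begin{quote}
For each $x\notin Y$ there is $c>0$ such that, for every finite $F\con Y$ and every $\eta>0$, some $T\in\mathcal S$ satisfies $\nrm{Tx-x}\ge c$ and $\nrm{Ty-y}\le\eta$ for all $y\in F$.
\end{quote}
Intersections of $\mathcal S$-envelopes are $\mathcal S$-envelopes, and an $\mathcal S$-envelope remains one when $\mathcal S$ is enlarged. A subspace $Y$ is a \emph{Korovkin set} if $\env_{\mathcal L_1(X)}(Y)=X$.

We shall use twice the theorem of Kakutani \cite{Kakutani} and, for complex scalars, Bohnenblust \cite{Bohnenblust}: a $3$-dimensional normed space in which every $2$-dimensional subspace is the range of a contractive projection is euclidean.

\section{Envelopes of hyperplanes}

\subsection{Spaces without $c_0$}

Without reflexivity one cannot expect a contractive projection onto an envelope. For hyperplanes there is the following substitute. Its first alternative says that the hyperplane is an ideal in the sense of \cite{GKS}.

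\begin{proposition}\label{dich}
Let $X$ be a Banach space and $0\ne f\in X^*$. If $H=\ker f$ is not a Korovkin set, then at least one of the following holds.
\begin{enumerate}[\rm(1)]
\item There is a contractive projection on $X^*$ with kernel $\K f$.
\item $X$ contains $c_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $H$ is a hyperplane, it is an $\mathcal L_1(X)$-envelope. Fix $x$ with $f(x)=1$. There are $c>0$ and a net of contractions $(T_\alpha)$ such that $T_\alpha h\to h$ for all $h\in H$, and $\nrm{T_\alpha x-x}\ge c$ for all $\alpha$. Passing to a subnet, we may assume that $T_\alpha x-x$ converges weak$^*$ to some $\xi\in X^{**}$. Set
$$\lambda:=\lim_\alpha f(T_\alpha x)=1+\xi(f).$$

Suppose first that $\lambda\ne1$. For $\phi\in X^*$ and $z\in X$ we have $z-f(z)x\in H$, so $\phi(T_\alpha z)\to\phi(z)+\xi(\phi)f(z)$. Hence $R\phi:=\phi+\xi(\phi)f$ defines a contraction on $X^*$. As $Rf=\lambda f$, we get $|\lambda|\le1$ and
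$$R^n\phi=\phi+\frac{1-\lambda^n}{1-\lambda}\,\xi(\phi)f .$$
The Ces\`aro means of $(\lambda^n)_n$ tend to $0$. So those of $(R^n)_n$ converge to the contraction
$$P\phi:=\phi+(1-\lambda)^{-1}\xi(\phi)f .$$
Since $Pf=0$ and $P\phi-\phi\in\K f$ for all $\phi$, this is a projection with kernel $\K f$.

Suppose now that $\lambda=1$, and let $v_\alpha:=T_\alpha x-f(T_\alpha x)x\in H$. For every $h\in H$,
$$T_\alpha(x+h)-(x+h+v_\alpha)=(T_\alpha h-h)+(f(T_\alpha x)-1)x\longrightarrow0 .$$
Therefore $\liminf_\alpha\nrm{v_\alpha}\ge c$, and $\limsup_\alpha\nrm{x+h+v_\alpha}\le\nrm{x+h}$ for every $h\in H$. We can thus choose $u_1,u_2,\dots$ inductively among the $v_\alpha$'s so that $\nrm{u_n}\ge c/2$ and
$$\Big\|x+\sum_{i\in A}u_i+u_n\Big\|\le\Big\|x+\sum_{i\in A}u_i\Big\|+2^{-n}\qquad\text{for all }A\con\{1,\dots,n-1\}.$$
Then $\nrm{\sum_{i\in A}u_i}\le2\nrm x+1$ for every finite $A\con\N$. The series $\sum_nu_n$ is weakly unconditionally Cauchy and does not converge, so $X$ contains $c_0$ by the Bessaga--Pe\l czy\'nski theorem \cite{BP}.
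\end{proof}

\begin{theorem}\label{main}
Let $X$ be a Banach space of dimension at least $3$ which does not contain $c_0$. The following are equivalent.
\begin{enumerate}[\rm(1)]
\item $X$ is isometric to a Hilbert space.
\item Every subspace of $X$ is an envelope.
\item Every hyperplane of $X$ is an envelope.
\item No hyperplane of $X$ is a Korovkin set.
\end{enumerate}
\end{theorem}

\begin{proof}
Orthogonal reflections give (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3)$\Rightarrow$(4) are clear. Assume (4), and let $F$ be a $3$-dimensional subspace of $X^*$. Given $0\ne f\in F$, Proposition \ref{dich} provides a contractive projection $P$ on $X^*$ with kernel $\K f$. Since $P\phi-\phi\in\K f$, it leaves $F$ invariant. The adjoint of its restriction to $F$ is a contractive projection of $F^*$ onto the annihilator of $f$. Every $2$-dimensional subspace of $F^*$ is such an annihilator, so $F^*$ is euclidean by the Kakutani--Bohnenblust theorem, and so is $F$. Thus $X^*$ satisfies the parallelogram law, and $X$ is a Hilbert space.
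\end{proof}

\subsection{Spaces containing $c_0$}

In the space $c$ of convergent sequences, the maps changing the sign of the $n$-th coordinate tend to the identity on the hyperplane $c_0$, but not on the constants. These reflections were used by Antunes, Ferenczi, Grivaux and Rosendal \cite{AFGR} to separate the weak and strong operator topologies on an isometry group. We produce the same behaviour for all hyperplanes at once, by adding reflections in successive stages.

\begin{theorem}\label{renorm}
Let $X_0$ be an infinite dimensional Banach space, $\Gamma$ a set of cardinality $\dens X_0$, and $0<\vep<1$. Let $|\cdot|$ be the norm of $X_0\oplus_\infty c_0(\Gamma)$. There is a norm $\nrm\cdot$ on this space, extending that of $X_0$, such that
\begin{equation}\label{equiv}
(1+\vep)^{-1}|z|\le\nrm z\le(1-\vep)^{-1}|z|\qquad\text{for all }z,
\end{equation}
and for which every subspace is an envelope.
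\end{theorem}

\begin{proof}
Set $\kappa:=\dens X_0$. We define Banach spaces $X_0\con X_1\con\cdots$ of density $\kappa$ and groups $G_n\con\isome(X_n)$ of cardinality at most $\kappa$, starting from the trivial group $G_0$.

Given $X_n$ and $G_n$, choose a weak$^*$-dense set $F_n\con B_{X_n^*}$ of cardinality $\kappa$ such that $h\circ g\in F_n$ whenever $h\in F_n$ and $g\in G_n$. Let $X_{n+1}:=X_n\oplus c_0(F_n)$, with the norm
$$\nrm{(x,w)}:=\max\Big\{\nrm x,\ \sup_{h\in F_n}|w(h)-\vep h(x)|\Big\}.$$
The map $x\mapsto(x,0)$ is an isometric embedding of $X_n$ into $X_{n+1}$. Each $g\in G_n$ extends to $X_{n+1}$ by $g(x,w):=(gx,gw)$, where $(gw)(h):=w(h\circ g)$. The extension is a surjective isometry, since it permutes the numbers $w(h)-\vep h(x)$. For $h\in F_n$, let $e_h$ be the corresponding unit vector of $c_0(F_n)$ and put
$$r_h(x,w):=\big(x,\ w+2(\vep h(x)-w(h))e_h\big).$$
This map changes the sign of $w(h)-\vep h(x)$ and leaves $x$ and the other such numbers unchanged, so it is an isometric involution. Moreover
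\begin{equation}\label{move}
\nrm{r_hx-x}=2\vep|h(x)|\qquad\text{for all }x\in X_n .
\end{equation}
Let $G_{n+1}$ be the group generated by the $r_h$'s and the extensions of the elements of $G_n$.

Let $X$ be the completion of $\bigcup_nX_n$. By construction every element of every $G_n$ extends to a surjective isometry of $X$. For $(x,w)\in X_{n+1}$ we have
$$\nrm{(x,w)}\le\max\{\nrm x,\nrm w_\infty+\vep\nrm x\},\qquad \nrm x\le\nrm{(x,w)},\qquad \nrm w_\infty\le(1+\vep)\nrm{(x,w)} .$$
By induction, \eqref{equiv} holds for $z=(x_0,w_1,\dots,w_n)\in X_n$, with $|z|=\max\{\nrm{x_0},\nrm{w_1}_\infty,\dots,\nrm{w_n}_\infty\}$. Identifying $\Gamma$ with the disjoint union of the $F_n$'s, we obtain $X=X_0\oplus c_0(\Gamma)$ together with \eqref{equiv}.

Finally, let $Y$ be a subspace of $X$ and $x\notin Y$. Pick $f\in B_{X^*}$ vanishing on $Y$ with $f(x)\neq0$. Let $A\con X$ be finite and $\eta>0$. Choose $n$ and, for each $z\in A$, some $z'\in X_n$ with $\nrm{z-z'}\le\eta$. Then choose $h\in F_n$ with $|h(z')-f(z')|\le\eta$ for all $z\in A$. By \eqref{move},
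$$\big|\,\nrm{r_hz-z}-2\vep|f(z)|\,\big|\le6\eta\qquad\text{for all }z\in A .$$
So there is a net of isometries $(T_\alpha)$ with $\nrm{T_\alpha z-z}\to2\vep|f(z)|$ for every $z\in X$. It witnesses that $x\notin\env(Y)$.
\end{proof}

In particular, the usual norm of $c_0$ can be approximated by norms for which every subspace is an envelope.

\begin{corollary}\label{class}
A separable Banach space admits an equivalent norm for which every subspace is an envelope if and only if it is isomorphic to a Hilbert space or contains $c_0$.
\end{corollary}

\begin{proof}
Necessity is Theorem \ref{main}, the case of dimension at most $2$ being trivial. Sufficiency is clear for a space isomorphic to a Hilbert space. If $X$ is separable and contains $c_0$, then that copy is complemented by Sobczyk's theorem \cite{Sobczyk}. Hence $X$ is isomorphic to $X\oplus c_0$, and Theorem \ref{renorm} applies.
\end{proof}

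\begin{remark}
The same proof renorms any space $X$ containing a complemented copy of $c_0(\Gamma)$ with $|\Gamma|=\dens X$. We do not know exactly which non-separable spaces containing $c_0$ admit such a norm.
\end{remark}

\section{Envelopes of finite dimensional subspaces}

\subsection{Spaces with the Radon--Nikod\'ym property}

Recall that $f\in X^*$ \emph{strongly exposes} a bounded set $C$ at $y\in C$ if $\re f$ attains its maximum on $C$ at $y$ and every maximizing sequence converges to $y$. We use the following theorem of Phelps and Bourgain, see \cite[Chapter 5]{BL}. If $X$ has the Radon--Nikod\'ym property and $C\con X$ is non-empty, closed, bounded and convex, then the functionals which strongly expose $C$ form a dense $G_\delta$ subset of $X^*$.

The last paragraph of the next proof is the known passage from convex transitivity to almost transitivity and uniform convexity, see \cite{BR}.

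\begin{proposition}\label{lines}
Let $X\ne\{0\}$ have the Radon--Nikod\'ym property, and let $G$ be a subgroup of $\isome(X)$ containing the unimodular multiples of the identity. If every $1$-dimensional subspace is a $G$-envelope, then every $G$-orbit on the unit sphere is dense in it, and $X$ is uniformly convex.
\end{proposition}

\begin{proof}
Fix a unit vector $x_0$. Let $C_1:=B_X$ and $C_2:=\overline{\rm conv}(Gx_0)$, and set $h_i(f):=\sup_{C_i}\re f$. Both sets are balanced and $G$-invariant. Let $D$ be the dense set of non-zero functionals $f$ which strongly expose both $C_1$ and $C_2$, at points $y_1(f)$ and $y_2(f)$ respectively.

Fix $f\in D$, and write $y_i=y_i(f)$ and $y=y_1+y_2$. Note that $y\ne0$, as $\re f(y)>0$. If $(T_\alpha)$ is a net in $G$ with $T_\alpha y\to y$, then
$$\re f(T_\alpha y_1)+\re f(T_\alpha y_2)\longrightarrow h_1(f)+h_2(f).$$
Since $T_\alpha y_i\in C_i$, each summand tends to its upper bound $h_i(f)$, and so $T_\alpha y_i\to y_i$. Thus $y_1,y_2\in\env_G(\K y)=\K y$. As $C_i$ is balanced, $f(y_i)=h_i(f)$, and we conclude that
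\begin{equation}\label{parallel}
h_1(f)\,y_2(f)=h_2(f)\,y_1(f)\qquad\text{for all }f\in D .
\end{equation}

Now let $f,g\in X^*$ be such that $f+tg\neq0$ for $0\le t\le1$. The functions $a_i(t):=h_i(f+tg)$ are convex and Lipschitz on $\R$. Suppose both are differentiable at $t$, and take $f_n\in D$ tending to $f+tg$. For all real $s$,
$$h_i(f_n+sg)\ge h_i(f_n)+s\re g(y_i(f_n)).$$
So every cluster point of the bounded sequence $(\re g(y_i(f_n)))_n$ is a subgradient of $a_i$ at $t$, and this sequence converges to $a_i'(t)$. By \eqref{parallel}, $a_1a_2'=a_2a_1'$ almost everywhere. Hence the Lipschitz function $a_2/a_1$ is constant on $[0,1]$. It follows that the even function $h_2/h_1$ is constant on $X^*\setminus\{0\}$. The constant is $1$, because $x_0\in C_2\con B_X$. We have proved that
$$\sup_{T\in G}\re f(Tx)=\nrm f\,\nrm x\qquad\text{for all }f\in X^*,\ x\in X .$$

Let $f_0$ be a norm one functional strongly exposing $B_X$ at a point $y_0$. By the last formula, $y_0$ is in the closure of the orbit of each unit vector, so all these orbits are dense in the sphere. If $u_n,v_n\in B_X$ and $\nrm{u_n+v_n}\to2$, choose $T_n\in G$ with $\re f_0(T_n(u_n+v_n))\to2$. Then $T_nu_n$ and $T_nv_n$ both tend to $y_0$, whence $\nrm{u_n-v_n}\to0$.
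\end{proof}

\begin{theorem}\label{planes}
A Banach space of dimension at least $3$ with the Radon--Nikod\'ym property, in which every $2$-dimensional subspace is an envelope, is isometric to a Hilbert space.
\end{theorem}

\begin{proof}
Each $1$-dimensional subspace is an intersection of $2$-dimensional ones, so the space $X$ is uniformly convex by Proposition \ref{lines}. From this point the theorem follows from \cite{FL}, where envelopes in reflexive strictly convex spaces are shown to be $1$-complemented. We include a short argument.

Let $Y$ be $2$-dimensional, and let $\mathcal S$ be the semigroup of contractions that fix $Y$ pointwise. It is convex, and compact in the weak operator topology. If $z\notin Y$, there are $c>0$ and isometries $T_\alpha$ tending to the identity on $Y$ with $\nrm{T_\alpha z-z}\ge c$. A weak operator cluster point $T$ of this net belongs to $\mathcal S$, and $Tz\ne z$ by uniform convexity. So only the points of $Y$ are fixed by $\mathcal S$.

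Given $x\notin Y$, the weakly compact convex set $\mathcal Sx$ has a unique element $T_0x$ of minimal norm. This element is fixed by $\mathcal S$, so it lies in $Y$. Thus $T_0$ restricts to a contractive projection of $Y+\K x$ onto $Y$. By the Kakutani--Bohnenblust theorem, all $3$-dimensional subspaces of $X$ are euclidean.
\end{proof}

\subsection{An example without $c_0$}

The Radon--Nikod\'ym property in Theorem \ref{planes} cannot be weakened to the hypothesis of Theorem \ref{main}.

\begin{theorem}\label{example}
There is a separable Banach space $X$ which does not contain $c_0$, is not isomorphic to a Hilbert space, and in which every finite dimensional subspace is an envelope.
\end{theorem}

We glue copies of a space along finite dimensional subspaces, as in the pushout constructions of \cite{Pisier}, so that exchanging two copies is an isometry. The norm is a weighted sum of invariant seminorms, in the spirit of \cite{DFJP}, each of which sees only boundedly many gluings of bounded dimension at a time. The weights allow an isometry fixing a large subspace to move other vectors only slightly. This is how the example escapes the proof of Proposition \ref{dich}.

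Fix finite sets of scalars $\{0,1\}\con D_1\con D_2\con\cdots$ whose union is $\mathbb Q$ (or $\mathbb Q+i\mathbb Q$). We define pairwise disjoint finite sets $I_1,I_2,\dots$ inductively. Let $Q_n$ be the group of all subsets of $I_{\le n}:=I_1\cup\dots\cup I_n$ under symmetric difference, written additively; in particular $Q_0=\{\emptyset\}$. Let $E_n$ be its group algebra, with basis $(\delta_\omega)_{\omega\in Q_n}$ and product $\delta_\omega\delta_\sigma=\delta_{\omega+\sigma}$. Given $E_{n-1}$, let
$$(Y_i)_{i\in I_n}$$
list without repetition the finitely many subspaces of $E_{n-1}$ that are spanned by vectors with all coordinates in $D_n$.

Put $I:=\bigcup_nI_n$ and $E:=\bigcup_nE_n$, and let $\nrm\cdot_1$ be the $\ell_1$-norm of the coordinates on $E$. We write $1$ for $\delta_\emptyset$ and $\delta_i$ for $\delta_{\{i\}}$, and use $I_{<n}$, $I_{\ge n}$, $I_{>n}$ with the obvious meaning. Let $N\con E$ be the linear span of the \emph{generators}
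\begin{equation}\label{gen}
(\delta_i-1)\,\delta_\sigma\, y,\qquad n\ge1,\quad i\in I_n,\quad y\in Y_i,\quad \sigma\con I_{\ge n}\text{ finite}.
\end{equation}
We call $i$ the \emph{index} of this generator.

For a finite $S\con I$, let $E_S$ be the span of $\{\delta_\omega:\omega\con S\}$. Let $\pi_S:E\to E_S$ be the algebra homomorphism $\delta_\omega\mapsto\delta_{\omega\cap S}$. It is contractive for $\nrm\cdot_1$ and kills the generators whose index is not in $S$. Define
$$p_S(z):=\inf_{\nu\in N}\nrm{\pi_S(z-\nu)}_1,\qquad \wt(S):=\sum_{i\in S}(1+\dim Y_i),\qquad q_k(z):=\sup_{\wt(S)\le k}p_S(z).$$
These seminorms vanish on $N$ and are dominated by $\nrm\cdot_1$. They increase with $S$ and with $k$.

\begin{lemma}\label{tau}
For every $n$ and $i\in I_n$ there is a linear bijection $\tau_i$ of $E$ which permutes the basis, preserves every $q_k$, and satisfies $\tau_iz=\delta_iz$ for $z\in E_n$.
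\end{lemma}

\begin{proof}
We define a permutation $\rho$ of $I$ preserving each $I_m$, and set $\tau_i\delta_\omega:=\delta_i\delta_{\rho(\omega)}$. On $I_{\le n}$, let $\rho$ be the identity. Suppose that $m>n$ and that $\rho$ is defined on $I_{<m}$. Then $\tau_i$ is defined on $E_{m-1}$, where it permutes the coordinates, so it permutes the family $(Y_j)_{j\in I_m}$. Define $\rho$ on $I_m$ by $Y_{\rho(j)}=\tau_iY_j$.

For a generator with index $j\in I_m$ we have
$$\tau_i\big((\delta_j-1)\delta_\sigma y\big)=\begin{cases}(\delta_{\rho(j)}-1)\,\delta_{\rho(\sigma)}\,\tau_iy&\text{if }m>n,\\ (\delta_j-1)\,\delta_{\rho(\sigma)+\{i\}}\,y&\text{if }m\le n.\end{cases}$$
So $\tau_i$ permutes the generators, and $\tau_iN=N$. Also $\pi_{\rho(S)}\tau_i=U\pi_S$, where $U:E_S\to E_{\rho(S)}$ is the surjective $\ell_1$-isometry $\delta_\omega\mapsto\pi_{\rho(S)}(\delta_i)\delta_{\rho(\omega)}$. Hence $p_{\rho(S)}(\tau_iz)=p_S(z)$. Since $\wt(\rho(S))=\wt(S)$, the lemma follows.
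\end{proof}

The next estimate is what excludes $c_0$. A \emph{signed sum} of a sequence $(z_j)_j$ is a finite sum $\sum_{j\in A}\pm z_j$. The repeated blocking in the proof is reminiscent of James's proof that $c_0$ is not distortable \cite{James}.

\begin{lemma}\label{growth}
For all positive integers $k,M$ there is $k'=k'(k,M)\ge k$ with the following property. Every sequence $(z_j)_j$ in $E$ with $q_k(z_j)\ge1$ for all $j$ has a signed sum $u$ with $q_{k'}(u)>M$.
\end{lemma}

\begin{proof}
Set
$$d:=k2^k+1,\qquad K:=(16Md)^2,\qquad a_0:=0,\qquad a_{t+1}:=Ka_t+k,\qquad k':=a_{8M+1}.$$
Suppose that $q_k(z_j)\ge 1$ for all $j$, and that all signed sums have $q_{k'}\le M$. Choose $S_j$ with $\wt(S_j)\le k$ and $p_{S_j}(z_j)>3/4$. These sets have at most $k$ elements. By the $\Delta$-system lemma we may pass to a subsequence so that $S_j=R\cup B_j$, where $R,B_1,B_2,\dots$ are pairwise disjoint. The signed sums are bounded for $p_R$, whose kernel has finite codimension, so $p_R(z_j)\to0$. We may therefore assume that $p_R(z_j)\le1/4$ for all $j$.

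The case $t=8M+1$ of the following claim gives the desired contradiction.

\begin{claim}
For every integer $0\le t\le8M+1$ and every $j_0$, there are a signed sum $u$ of $(z_j)_{j>j_0}$ and a finite $S\con I$ such that $\wt(S)\le a_t$ and $p_S(u)\ge t/8$.
\end{claim}

For $t=0$ take the empty sum and $S=\emptyset$. Assume the claim for some $t\le8M$. Using it $K$ times, we find signed sums $u_1,\dots,u_K$ involving disjoint sets of indices beyond $j_0$, and sets $S^1,\dots,S^K$, with $\wt(S^l)\le a_t$ and $p_{S^l}(u_l)\ge t/8$. Let $S:=R\cup S^1\cup\dots\cup S^K$, and take $n$ such that $S\con I_{\le n}$ and $u_1,\dots,u_K\in E_n$. Since $I_{\le n}$ is finite, there is $j$, larger than $j_0$ and all the indices used so far, such that $B:=B_j\con I_{>n}$. Put $T:=S\cup B$, so that $\wt(T)\le a_{t+1}\le k'$. For $\theta\in\{-1,1\}^K$ let $u_\theta:=\sum_l\theta_lu_l$. It suffices to prove that
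\begin{equation}\label{goal}
\mathbb E\,p_T(u_\theta+z_j)\ge(t+1)/8,
\end{equation}
where $\mathbb E$ is the average over $\theta$.

We first describe $p_T$. The space $E_T$ is the $\ell_1$-sum of the spaces $\delta_\sigma E_S$, $\sigma\con B$. If $\nu=(\delta_i-1)\delta_\sigma y$ is a generator with index in $S$, then $\pi_T\nu=\delta_{\sigma\cap B}\,\pi_S\nu$. Here $\sigma\cap B$ can be changed arbitrarily without changing $\pi_S\nu$. So the images of these generators span $\bigoplus_{\sigma\con B}\delta_\sigma\pi_SN$. The same computation with $R$ in place of $S$ gives
\begin{equation}\label{root}
\pi_RN\con\pi_{R\cup B}N .
\end{equation}
If instead the index is in $B$, then $\sigma\cap T\con B$. So the images of those generators span a space of dimension at most $2^{|B|}\sum_{i\in B}\dim Y_i\le k2^k$.

Let $Z:=E_S/\pi_SN$ with the quotient of the $\ell_1$-norm, and let $W$ be the $\ell_1$-sum of copies of $Z$ indexed by the subsets of $B$. For $z\in E$, let $[z]\in W$ be the class of $\pi_Tz$. We have shown that there is a subspace $V\con W$ such that
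$$\dim V\le k2^k\qquad\text{and}\qquad p_T(z)=\dist([z],V)\quad\text{for all }z\in E.$$
We identify $Z$ with the summand of $W$ indexed by $\emptyset$. For $z\in E_n$ we then have $[z]\in Z$ and $\nrm{[z]}=p_S(z)$.

For each $\theta$, choose $\zeta_\theta\in[z_j]+V$ with $p_T(u_\theta+z_j)=\nrm{[u_\theta]+\zeta_\theta}$. Let $\xi_\theta\in Z$ be the $\emptyset$-coordinate of $\zeta_\theta$, and let $\mu_\theta:=\nrm{\zeta_\theta-\xi_\theta}$. Then
\begin{equation}\label{split}
p_T(u_\theta+z_j)=\nrm{[u_\theta]+\xi_\theta}+\mu_\theta .
\end{equation}
We estimate the two terms separately.

Take $b\in E_S$ with $[b]=\xi_\theta$. Then $p_T(z_j-b)\le\mu_\theta$, and the same bound holds for $p_R$ and $p_{R\cup B}$. Since $\pi_{R\cup B}b=\pi_Rb$, \eqref{root} gives $p_{R\cup B}(b)\le p_R(b)$. Therefore
$$\tfrac34<p_{R\cup B}(z_j)\le p_R(b)+\mu_\theta\le p_R(z_j)+2\mu_\theta\le\tfrac14+2\mu_\theta ,$$
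and so $\mu_\theta\ge1/4$.

Next, $\nrm{\xi_\theta}\le p_T(u_\theta+z_j)+p_S(u_\theta)\le2M$. All the $\xi_\theta$'s lie in a single subspace of $Z$ of dimension at most $d$, namely the set of $\emptyset$-coordinates of $V+\K[z_j]$. Let $(e_r)_r$ be an Auerbach basis of that subspace. Choose $\phi_l\in B_{Z^*}$ with $\phi_l([u_l])=p_S(u_l)\ge t/8$, and set $\phi_\theta:=K^{-1}\sum_l\theta_l\phi_l\in B_{Z^*}$. By orthogonality of the signs,
$$\mathbb E\,\phi_\theta([u_\theta])\ge t/8\qquad\text{and}\qquad\mathbb E\,|\phi_\theta(e_r)|\le K^{-1/2}.$$
Since $|\phi_\theta(\xi_\theta)|\le2M\sum_r|\phi_\theta(e_r)|$, we obtain
$$\mathbb E\,\nrm{[u_\theta]+\xi_\theta}\ge\frac t8-\frac{2Md}{\sqrt K}=\frac{t-1}8 .$$
Together with \eqref{split} and $\mu_\theta\ge1/4$, this proves \eqref{goal}, the claim and the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
Choose positive integers $k_1<k_2<\cdots$ with $k_{m+1}\ge k'(k_m,4^m)$, and set
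$$\nrm z:=\sum_{m\ge1}2^{-m}q_{k_m}(z)\le\nrm z_1 .$$
Let $X$ be the completion of the quotient of $E$ by the kernel of this seminorm. It is separable, and each $\tau_i$ induces a surjective isometry of $X$. The seminorms $p_S$ and $q_k$ extend continuously to $X$. The formulas defining $q_k$ and $\nrm\cdot$ remain valid on $X$: their right-hand sides are seminorms dominated by the left-hand sides (by Fatou's lemma, for the series), and they agree with them on a dense set. In particular, the $p_S$'s separate the points of $X$.

\emph{$X$ does not contain $c_0$.} Otherwise, by perturbation, there is a sequence $(z_j)_j$ in $E$ with $\nrm{z_j}\ge1$ whose signed sums are bounded. Suppose that $\lim_jq_{k_m}(z_j)=0$ for every $m$. Then we can pass to a subsequence and find disjoint finite sets $A_j\con\N$ with $\sum_{m\notin A_j}2^{-m}q_{k_m}(z_j)\le1/4$. This gives $\nrm{z_1+\dots+z_r}\ge r/2$ for all $r$, which is impossible. So, passing to a subsequence, there are $m_0$ and $c>0$ such that $q_{k_{m_0}}(z_j)\ge c$ for all $j$. For each $m\ge m_0$, Lemma \ref{growth} yields a signed sum $u$ with $q_{k_{m+1}}(u)>4^mc$. Then $\nrm u>2^{m-1}c$, again a contradiction.

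\emph{Finite dimensional subspaces are envelopes.} Let $y_1,\dots,y_s$ be a basis of $Y\con X$, where $s\ge0$, and let $x\notin Y$. The family $(p_S)_S$ is directed and separates points, so some $p_S$ is a norm on $Y+\K x$. Hence there is $c>0$ with
$$p_S\Big(\alpha x+\sum_r\beta_ry_r\Big)\ge2c\Big(|\alpha|+\sum_r|\beta_r|\Big)\qquad\text{for all scalars }\alpha,\beta_r .$$
Fix $m$ with $k_m\ge\wt(S)+1+s$.

Let $\eta>0$. Choose $x',y_1',\dots,y_s'\in E$ with rational coordinates, within $\eta$ of $x,y_1,\dots,y_s$ respectively. Let $Y'\con E$ be the span of the $y_r'$'s. If $\eta$ is small enough, then $p_S(x'-y')\ge c$ for all $y'\in Y'$. By the Hahn--Banach theorem there is a linear functional $\phi$ on $E$ such that $|\phi|\le p_S$, $\phi$ vanishes on $Y'$, and $\phi(x')\ge c$. Note that $\phi=\phi\circ\pi_S$ and that $\phi$ vanishes on $N$.

Take $n$ so large that $S\con I_{<n}$, $x'\in E_{n-1}$, and $Y'=Y_i$ for some $i\in I_n$. Put $T:=S\cup\{i\}$, so that $\wt(T)\le k_m$. Define a functional $\psi$ on $E$ by
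$$\psi(\delta_\omega):=\phi(\delta_\omega)\ \text{ if }i\in\omega,\qquad\psi(\delta_\omega):=0\ \text{ otherwise}.$$
Then $\psi=\psi\circ\pi_T$ and $|\psi|\le\nrm\cdot_1$. We check that $\psi$ vanishes on each generator $\nu=(\delta_j-1)\delta_\sigma y$.
\begin{itemize}
\item If $j\notin T$, then $\pi_T\nu=0$.
\item If $j\in S$, then $\psi(\nu)$ equals $\phi(\nu)=0$ when $i\in\sigma$, and equals $0$ when $i\notin\sigma$.
\item If $j=i$, then $y\in Y'$ and $\sigma\cap S=\emptyset$, so $\psi(\nu)=\pm\phi(y)=0$.
\end{itemize}
It follows that $|\psi|\le p_T\le q_{k_m}$. Since $\psi(\tau_ix'-x')=\psi(\delta_ix'-x')=\phi(x')$, we get $\nrm{\tau_ix'-x'}\ge2^{-m}c$. On the other hand, $\tau_iy_r'-y_r'=(\delta_i-1)y_r'\in N$. Consequently
$$\nrm{\tau_ix-x}\ge2^{-m}c-2\eta\qquad\text{and}\qquad\nrm{\tau_iy_r-y_r}\le2\eta\quad(1\le r\le s).$$
As $m$ and $c$ do not depend on $\eta$, $Y$ is a $G$-envelope, where $G$ is the group generated by the $\tau_i$'s and the unimodular scalars.

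\emph{$X$ is not isomorphic to a Hilbert space.} Let $e(z)$ be the sum of the coordinates of $z\in E$. Then $|e|=p_\emptyset$ and $e(1)=1$, so $e$ defines a non-zero element of $X^*$. It is invariant under every $\tau_i$. If $X$ had the Radon--Nikod\'ym property, Proposition \ref{lines} would make $|e|$ constant on the unit sphere. Then $X$ would be $1$-dimensional and every $\tau_i$ would be the identity. This contradicts the previous step with $Y=\{0\}$. So $X$ fails the Radon--Nikod\'ym property.
\end{proof}

\begin{remark}
By Theorem \ref{main}, the space just constructed has a hyperplane $H$ with $\env(H)=X$. Yet $H$ is the closure of an increasing union of finite dimensional envelopes. In separable reflexive spaces, closures of such unions are always envelopes \cite[Section 3]{FL}. We do not know whether an example as in Theorem \ref{example} can have finite cotype.
\end{remark}

\section{Envelopes in rearrangement invariant spaces}

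We consider real rearrangement invariant (r.i.) spaces on $[0,1]$ in the sense of \cite{LT2,KR}, normalized so that the constant function $\mathbf 1$ has norm one. They need not be separable. We use the description of their isometries by Kalton and Randrianantoanina \cite[Theorem 1.1]{KR}. If $X$ is such a space, not isometrically equal to $L_2$, then every $T\in\isome(X)$ has the form
\begin{equation}\label{KRform}
Tf=a\cdot(f\circ\sigma),
\end{equation}
where $a$ is a non-vanishing Borel function and $\sigma$ is a Borel automorphism such that $\sigma$ and $\sigma^{-1}$ preserve null sets. Moreover $|a|=1$ almost everywhere, unless $X$ is a renorming of $L_p$ for some $1\le p\le\infty$.

\begin{theorem}\label{ri}
For a real r.i.\ space $X$ on $[0,1]$, the following are equivalent.
\begin{enumerate}[\rm(1)]
\item $X$ is $L_p$, with its usual norm, for some $1\le p<\infty$.
\item Every $1$-complemented subspace of $X$ is an envelope.
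\item Every $1$-dimensional subspace of $X$ is an envelope.
\end{enumerate}
\end{theorem}

\begin{proof}
It is proved in \cite[Section 3]{FL} that in $L_p$, $1\le p<\infty$, the envelope of a subspace is the smallest $1$-complemented subspace containing it. This gives (1)$\Rightarrow$(2). The implication (2)$\Rightarrow$(3) is the Hahn--Banach theorem. Assume (3). We may suppose that $X$ is not $L_2$ with its usual norm.

Some isometry \eqref{KRform} must fail $|a|=1$. Otherwise, let $y:=\mathbf 1+\mathbf 1_{[0,1/2]}$. For every $T\in\isome(X)$ we would have $|T\mathbf 1-\mathbf 1|\le|Ty-y|$ pointwise, because $|Ty-y|\ge2$ wherever $a=-1$. This would give $\mathbf 1\in\env(\R y)$, contrary to (3). Hence $X$ is a renorming of $L_p$ for some $1\le p\le\infty$.

\begin{claim}
Every $T\in\isome(X)$ is an isometry for $\nrm\cdot_p$.
\end{claim}

Since $\isome(X)$ is a group, it is enough to show that $T$ is a contraction for $\nrm\cdot_p$. By \eqref{KRform} and a change of variables, there is a function $v\ge0$ with $\nrm{Tf}_p=\nrm{vf}_p$ for all $f$. If $T$ is not a contraction, then $v\ge1+\delta$ on a set $A$ of positive measure, for some $\delta>0$. Any function whose support has measure at most that of $A$ can be moved into $A$ by a measure preserving automorphism. Also, the measure of $\sigma^{-1}(B)$ tends to $0$ with the measure of $B$. So, given $n$ and starting from a non-zero $f$ with small enough support, we can successively choose measure preserving rearrangements $U_1,\dots,U_n$ such that
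$$\nrm{TU_n\cdots TU_1f}_p\ge(1+\delta)^n\nrm f_p .$$
These products are isometries of $X$, so for large $n$ this contradicts the equivalence of the two norms. The claim is proved.

If $p=\infty$, the claim forces $|a|=1$ for every isometry, which we have excluded. So $p<\infty$. The Mazur map $\mathcal Mf:=|f|^{p/2}\sgn f$ is a homeomorphism of $L_p$ onto $L_2$. It carries the unit sphere onto the unit sphere, and lines through the origin onto lines through the origin. For $T$ as in \eqref{KRform},
$$\mathcal MT\mathcal M^{-1}g=|a|^{p/2}(\sgn a)\cdot(g\circ\sigma).$$
By the claim, $G:=\mathcal M\isome(X)\mathcal M^{-1}$ is therefore a group of linear isometries of $L_2$, and it contains $-\mathrm{Id}$. Transporting nets by $\mathcal M$, we see from (3) that every $1$-dimensional subspace of $L_2$ is a $G$-envelope. By Proposition \ref{lines}, $G$ has dense orbits on the unit sphere of $L_2$. Hence $\isome(X)$ has dense orbits on the unit sphere of $\nrm\cdot_p$. The norm of $X$ is continuous and invariant, so it is constant on that sphere. Evaluating at $\mathbf 1$ shows that it equals $\nrm\cdot_p$.
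\end{proof}

\end{document}
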